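\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand\qed{\hfill$\square$}
\newenvironment{Proof}{\par\noindent\textbf{Proof.}}{\qed\par\medskip}

\DeclareMathOperator*{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\fib}{fib}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{A Short Proof of the Isomorphism Theorem for Derived Completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A map $A\to B$ of commutative $S$-algebras gives each $A$-module $M$ a cosimplicial resolution with terms $B\wedge_A\cdots\wedge_A B\wedge_A M$. Its totalization is the \emph{derived completion} $M^\wedge_B$ studied by Carlsson in \cite{carlsson}. The main theorem of that paper, Theorem 6.1, says that the completion does not see the higher homotopy groups of $B$. It concerns maps $A\to B\to C$ of connective commutative $S$-algebras such that $\pi_0B\to\pi_0C$ is an isomorphism and $\pi_0A\to\pi_0B$ is surjective, and it asserts that $M^\wedge_B\to M^\wedge_C$ is an equivalence. We show that this follows from two interchanges of homotopy limits.

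\medskip
\noindent The statement needs one correction. It is printed for all modules $M$, and in that generality it is false: take $A=B=ku$, $C=H\mathbb Z$ and $M=KU$ (Example \ref{counter}). The proof in \cite{carlsson} tacitly assumes that $M$ is bounded below. Our results are as follows.

\begin{itemize}
\item The map $M^\wedge_B\to M^\wedge_C$ is an equivalence for every bounded below $M$, and more generally whenever $B\wedge_AM$ is bounded below (Theorem \ref{main}).
\item No hypothesis on $\pi_0A\to\pi_0B$ is needed. The introduction of \cite{carlsson} also omits this hypothesis, but the proof there uses it.
\item The map is an equivalence for all $M$, bounded or not, exactly when every $B$-module is complete along $A\to C$. This holds if $B$ has finitely many nonzero homotopy groups (Proposition \ref{unbounded}).
\item Invariance under a change of the ground ring, which has a separate proof in \cite[Theorem 6.10]{carlsson}, is for bounded below modules a special case of the theorem (Corollary \ref{base}).
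\end{itemize}

\noindent For $A=S$, results of this kind go back to Bousfield \cite[\S\S5--6]{bousfield79}. Carlsson's proof identifies the fiber of $M\to\Tot^n$ with $I^{\wedge(n+1)}\wedge_AM$, where $I=\fib(A\to B)$, by a cofinality argument for cubical diagrams. It derives connectivity estimates from this and then treats three successive cases, the last by means of a free commutative algebra. The shortest complete proof that we know in the literature is that of Bachmann and {\O}stv{\ae}r \cite[Theorem 2.1]{BO}, who follow Bousfield and Mantovani \cite{mantovani}. They assume that $M$ is bounded below and that $\pi_0B\otimes_{\pi_0A}\pi_0B\to\pi_0B$ is an isomorphism. They quote the identification of $\Tot^n$ from \cite[Proposition 2.14]{MNN}, and closure properties of modules filtered by $\pi_0B$-modules from \cite{mantovani}. They then show that the truncated $\Tot$ tower is a ``strongly nilpotent resolution'', and that such resolutions are unique as pro-objects.

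\medskip
\noindent Both proofs thus rest on an analysis of the tower of partial totalizations. The proof below never uses that tower, so it needs no cubical diagrams, no connectivity estimate for completions, and no nilpotent resolutions or pro-objects. Connectivity enters in one cosimplicial degree at a time, where the estimate is immediate. This is also why the hypothesis on $\pi_0A\to\pi_0B$ disappears.

\medskip
\noindent The individual devices are old. Comparison of two resolutions through a bicosimplicial object occurs throughout \cite{carlsson}. Lemma \ref{compare} is a stable instance of the principle that a completion can be computed from a resolution by complete objects, which Bousfield used for an unstable analogue of the theorem \cite[\S9]{bousfield03}. The fact that completion commutes with Postnikov limits is \cite[Corollary 7.8]{carlsson}. A version of Lemma \ref{postnikov}, with a surjectivity hypothesis, is \cite[Corollary 7.10]{carlsson}, where it is deduced \emph{from} the main theorem through a spectral sequence. Our contribution is to reverse this order: the lemma has a direct proof of a few lines, and the theorem follows from it in one step. Related results on completions of derived rings can be found in \cite[\S3]{bhatt}, \cite[\S7]{antieau} and \cite[\S4.1]{BBST}. The case $A=B$ of the theorem is contained in a descent theorem of Mao and Mondal \cite[Corollary 5.37]{MM}.

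\medskip
\noindent Section 2 lists the textbook facts that we use, and Section 3 defines the completion. Section 4 proves the theorem and its consequences, without using any result of \cite{carlsson}. Section 5 gives examples concerning the hypotheses.

\section{Preliminaries}

\subsection{$S$-algebras and module spectra}

Let $A$ be a commutative $S$-algebra. We work in the stable symmetric monoidal $\infty$-category $\Mod_A$ underlying the model category of $A$-modules of \cite{EKMM}, so all constructions are derived. We write $\wedge$ for $\wedge_A$, and $X^{(n)}$ for the $n$-fold smash power of $X$ over $A$. Fiber and cofiber sequences coincide, and $X\wedge-$ preserves them.

A module $X$ is \emph{$t$-connective} if $\pi_iX=0$ for $i<t$, and \emph{bounded below} if it is $t$-connective for some $t$. \emph{Connective} means $0$-connective, which is called $(-1)$-connected in \cite{carlsson}. For the following facts see \cite[Proposition 7.1.1.13 and Corollary 7.2.1.23]{HA}.

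\begin{Proposition}\label{modules}
Let $A$ be connective.
\begin{enumerate}
\item If $X$ is connective and $Y$ is $t$-connective, then $X\wedge Y$ is $t$-connective. If $t=0$, then $\pi_0(X\wedge Y)\cong\pi_0X\otimes_{\pi_0A}\pi_0Y$.
\item Every $A$-module $N$ has a tower of covers $\cdots\to N_{\geq t+1}\to N_{\geq t}\to\cdots\to N$ in $\Mod_A$, where $N_{\geq t}$ is $t$-connective and $\pi_iN_{\geq t}\to\pi_iN$ is an isomorphism for $i\geq t$.
\item The functor $\pi_t$ is an equivalence from the category of $A$-modules with homotopy concentrated in degree $t$ to the category of ordinary $\pi_0A$-modules.
\end{enumerate}
\end{Proposition}

\subsection{Cosimplicial modules and homotopy limits}

We write $\Tot X^\bullet$ for the homotopy limit over $\Delta$ of a cosimplicial module. It is computed by the total spectrum of a fibrant replacement.

\begin{Proposition}\label{limits}
The following hold in $\Mod_A$.
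\begin{enumerate}
\item Homotopy limits commute with one another. In particular this applies to fibers, totalizations and limits of towers.
\item If $\cdots\to X_{t+1}\to X_t\to\cdots$ is a tower in which $X_t$ is $t$-connective, then $\holim_tX_t\simeq *$.
\item If an augmented cosimplicial module $X^{-1}\to X^\bullet$ has extra codegeneracies, then $X^{-1}\to\Tot X^\bullet$ is an equivalence.
\end{enumerate}
\end{Proposition}

\noindent Part (1) is the Fubini theorem \cite[Ch.~XI, \S4]{BK}. Part (2) follows from the Milnor sequence \cite[Ch.~IX, \S3]{BK}, since each tower $\{\pi_iX_t\}_t$ is eventually zero. Part (3) is the dual of \cite[Lemma 6.1.3.16]{HTT}.

\section{Definitions}

Let $R$ be a commutative $A$-algebra and $M$ an $A$-module. The cosimplicial module $\T^\bullet_A(M;R)$ has terms
\[
\T^q_A(M;R)=R^{(q+1)}\wedge M .
\]
Its cofaces insert the unit of $R$, and its codegeneracies multiply adjacent factors of $R$. It is augmented by $M\to R\wedge M$.

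\begin{Definition}
The \emph{derived completion} of $M$ along $R$ is $M^\wedge_R=\Tot\T^\bullet_A(M;R)$. Let $\eta:M\to M^\wedge_R$ be the natural map given by the augmentation, and let $E_R(M)$ be its fiber. We call $M$ \emph{$R$-complete} if $E_R(M)\simeq *$.
\end{Definition}

\noindent This is the completion of \cite[Definition 3.1]{carlsson}. A map $B\to C$ of commutative $A$-algebras induces a map of augmented cosimplicial modules, and so a natural map $M^\wedge_B\to M^\wedge_C$ that commutes with the maps $\eta$.

\begin{Proposition}\label{basic}
Let $R$ be a commutative $A$-algebra.
\begin{enumerate}
\item The functor $E_R$ preserves fiber sequences. Hence, if two terms of a fiber sequence are $R$-complete, so is the third.
\item The underlying $A$-module of an $R$-module $N$ is $R$-complete.
\end{enumerate}
\end{Proposition}

\begin{Proof}
Part (1) holds because smash products, totalizations and fibers all preserve fiber sequences. For (2), let the last factor of $R$ act on $N$. This gives maps $R^{(q+1)}\wedge N\to R^{(q)}\wedge N$ for $q\geq0$. Since the action is unital and associative, they are extra codegeneracies for $N\to\T^\bullet_A(N;R)$, and Proposition \ref{limits}(3) applies.
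\end{Proof}

\section{Main isomorphism theorem}

\begin{Theorem}\label{main}
Let $A\to B\to C$ be maps of connective commutative $S$-algebras such that $\pi_0B\to\pi_0C$ is an isomorphism. Let $M$ be an $A$-module that is bounded below or, more generally, such that $B\wedge M$ is bounded below. Then the natural map $M^\wedge_B\to M^\wedge_C$ is an equivalence of $A$-modules.
\end{Theorem}

\noindent The proof consists of two lemmas, one for each interchange of limits.

\begin{Lemma}\label{postnikov}
Let $A\to C$ be a map of connective commutative $S$-algebras, and let $N$ be a bounded below $A$-module. If the action of $\pi_0A$ on each $\pi_tN$ extends to an action of $\pi_0C$, then $N$ is $C$-complete.
\end{Lemma}

\begin{Proof}
The cofiber $L_t$ of $N_{\geq t+1}\to N_{\geq t}$ has the single homotopy group $\pi_tN$. By Proposition \ref{modules}(3) for $C$, there is a $C$-module with this single homotopy group. By the same statement for $A$, its underlying $A$-module is equivalent to $L_t$. Proposition \ref{basic} now shows that $E_C(L_t)\simeq *$, and hence that every map $E_C(N_{\geq t+1})\to E_C(N_{\geq t})$ is an equivalence. Since $N_{\geq t}\simeq N$ for $t\ll0$, we obtain
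\[
E_C(N)\;\simeq\;\holim_tE_C(N_{\geq t})\;\simeq\;
\fib\Bigl(\holim_tN_{\geq t}\longrightarrow\Tot_p\,\holim_t\,\bigl(C^{(p+1)}\wedge N_{\geq t}\bigr)\Bigr).
\]
Both $N_{\geq t}$ and $C^{(p+1)}\wedge N_{\geq t}$ are $t$-connective. So the limits over $t$ in the last expression are contractible, by Proposition \ref{limits}(2).
\end{Proof}

\begin{Lemma}\label{compare}
Let $A\to B\to C$ be any maps of commutative $S$-algebras, and let $M$ be any $A$-module. If $B^{(q+1)}\wedge M$ is $C$-complete for every $q\geq0$, then $M^\wedge_B\to M^\wedge_C$ is an equivalence.
\end{Lemma}

\begin{Proof}
Let $D^\bullet$ be the fiber of $\T^\bullet_A(M;B)\to\T^\bullet_A(M;C)$. We must show that $\Tot D^\bullet\simeq *$. Each $D^q$ is the fiber of a map from a $C$-complete module to a $C$-module, so it is $C$-complete by Proposition \ref{basic}. As $\eta$ is natural, it follows that
\[
\Tot_qD^q\;\simeq\;\Tot_q\,\Tot_p\,\bigl(C^{(p+1)}\wedge D^q\bigr)\;\simeq\;\Tot_p\,\Tot_q\,\bigl(C^{(p+1)}\wedge D^q\bigr).
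\]
Fix $p$ and put $N=C^{(p+1)}\wedge M$. Then $C^{(p+1)}\wedge D^\bullet$ is the fiber of $\T^\bullet_A(N;B)\to\T^\bullet_A(N;C)$, so the inner totalization on the right is the fiber of $N^\wedge_B\to N^\wedge_C$. But $N$ is a $C$-module, and therefore also a $B$-module. By Proposition \ref{basic}(2), the first map and the composite in $N\to N^\wedge_B\to N^\wedge_C$ are equivalences. Hence so is the second map, and its fiber is contractible.
\end{Proof}

\noindent\textbf{Proof (of Theorem \ref{main}).}
The $B$-module $B^{(q+1)}\wedge M=B^{(q)}\wedge(B\wedge M)$ is bounded below by Proposition \ref{modules}(1). Its homotopy groups are modules over the $\pi_0A$-algebra $\pi_0B\cong\pi_0C$. It is therefore $C$-complete by Lemma \ref{postnikov}, and Lemma \ref{compare} applies. \qed

\begin{Remark}{\em
The same proof works in the setting of \cite[Theorem 2.1]{BO}, a presentably symmetric monoidal stable $\infty$-category with a compatible left complete $t$-structure, with $C=\pi_0B$. The layers $L_t$ of a $B$-module are shifts of $\pi_0B$-modules in the heart, so they are $C$-modules. Proposition \ref{limits}(2) holds because $\holim_tX_t\simeq\holim_n\holim_t\tau_{\leq n}X_t\simeq *$. Thus the idempotence hypothesis of that theorem can be dropped.}
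\end{Remark}

\noindent Lemma \ref{compare} has no boundedness hypothesis, so it also determines when the conclusion of the theorem holds for all modules.

\begin{Proposition}\label{unbounded}
Let $A\to B\to C$ be as in Theorem \ref{main}. The following are equivalent.
\begin{enumerate}
\item The map $M^\wedge_B\to M^\wedge_C$ is an equivalence for every $A$-module $M$.
\item The underlying $A$-module of every $B$-module is $C$-complete.
\end{enumerate}
Both hold if $B$ has only finitely many nonzero homotopy groups.
\end{Proposition}

\begin{Proof}
Lemma \ref{compare} shows that (2) implies (1). If (1) holds and $N$ is a $B$-module, then both maps in $N\to N^\wedge_B\to N^\wedge_C$ are equivalences, which gives (2).

For the last assertion we argue as in \cite[Example 3.2]{mathew}. The covers $B_{\geq t}$ form a finite filtration of $B$, and its layers $L_t$ underlie $C$-modules, as in the proof of Lemma \ref{postnikov}. For any $A$-module $X$, the module $B\wedge X$ then has a finite filtration whose layers $L_t\wedge X$ underlie $C$-modules. It is therefore $C$-complete by Proposition \ref{basic}. Taking $X=B^{(q)}\wedge M$, we obtain (1) from Lemma \ref{compare}.
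\end{Proof}

\noindent Finally we vary the ground ring. The next statement contains \cite[Theorem 6.10 and Corollary 7.11]{carlsson} for bounded below modules.

\begin{Corollary}\label{base}
Let $A\to B\to C$ be maps of connective commutative $S$-algebras with $\pi_0A\to\pi_0B$ surjective, and let $M$ be a bounded below $B$-module. Then the natural map $\Tot\T^\bullet_A(M;C)\to\Tot\T^\bullet_B(M;C)$ is an equivalence.
\end{Corollary}

\begin{Proof}
Put $C'=B\wedge_AC$, a connective commutative $B$-algebra. Extension of scalars is symmetric monoidal, so $\T^\bullet_A(M;C)\simeq\T^\bullet_B(M;C')$, and the map in question is induced by the multiplication $C'\to C$. On $\pi_0$ this multiplication is $\pi_0B\otimes_{\pi_0A}\pi_0C\to\pi_0C$. It is an isomorphism because $\pi_0B$ is the quotient of $\pi_0A$ by an ideal that annihilates $\pi_0C$. Now apply Theorem \ref{main} to $B\to C'\to C$.
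\end{Proof}

\section{Examples}

The first example shows that the boundedness hypotheses cannot simply be omitted. The second shows that a connectivity estimate used in the original proof fails in the generality of Theorem \ref{main}.

\begin{Example}\label{counter}{\em
Let $A=B=ku$, let $C=H\mathbb Z$ be its zeroth Postnikov section, and let $M=KU=ku[\beta^{-1}]$, where $\beta\in\pi_2ku$ is the Bott element. All the printed hypotheses of \cite[Theorem 6.1]{carlsson} hold. Since $A=B$, we have $M^\wedge_B\simeq KU$. Since $\beta$ maps to zero in $\pi_2H\mathbb Z$, we have $C\wedge M\simeq H\mathbb Z[\beta^{-1}]\simeq *$. Every term of $\T^\bullet_A(M;C)$ is therefore contractible, and $M^\wedge_C\simeq *$.

The gap in \cite{carlsson} is in the first case of the proof. There the fiber of $M\to\Tot^n$ is written as a smash power of $\fib(A\to C)$, without the factor $M$. Once that factor is restored, the connectivity estimate requires $M$ to be bounded below.

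Corollary \ref{base} fails for unbounded modules in the same way. Take $A=C=H\mathbb Q$, let $B$ be the free commutative $A$-algebra on a class $u$ of degree $2$, and let $M=B[u^{-1}]$. The completion of $M$ along $C$ is $M$ when formed over $A$, and is contractible when formed over $B$.}
\end{Example}

\begin{Example}{\em
Let $k$ be a field, $P=k[x_1,\ldots,x_n]$ with $n\geq3$, and $Q=\prod_iP[x_i^{-1}]$. Put $A=HP$ and $C=HQ$. Then $\T^\bullet_A(A;C)$ is the \v{C}ech complex of the standard affine cover of $U=\mathbb A^n_k\setminus\{0\}$. For any connective commutative $A$-algebra $B$ with $\pi_0B\cong Q$ as a $P$-algebra, Theorem \ref{main} gives
\[
\pi_{-j}(A^\wedge_B)\cong\pi_{-j}(A^\wedge_C)\cong H^j(U,\mathcal O_U).
\]
This group is nonzero for $j=n-1$, so completion lowers connectivity by $n-1$. In the surjective case the loss is at most one \cite[Corollary 6.8]{carlsson}. The multiplication $Q\otimes_PQ\to Q$ is not an isomorphism, so this example also lies outside the hypotheses of \cite[Theorem 2.1]{BO}.}
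\end{Example}

\end{document}
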